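# Global convergence and unconditional uniqueness for Fisher's infinitesimal model with small variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the continuous-time infinitesimal model with mortality $m$ and small segregational variance, in any dimension. For a class of mortalities that includes the convex ones with a nondegenerate minimum, we prove that the steady state is unique among all probability measures. It attracts every solution exponentially, and we find the asymptotically sharp rate. In dimension one our condition on $m$ is generically necessary. For general $m$ we prove existence, local uniqueness, and stability or instability of a positive steady state at every nondegenerate admissible critical point.

## 1. Introduction

Let $Z$ be a standard Gaussian vector in $\mathbb R^d$, let $G$ be its law, and let $G_{\varepsilon,w}$ be the law of $w+\varepsilon Z$. Let $T_\varepsilon(\nu,\nu')$ be the law of
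$$\frac{X+X'}2+\frac{\varepsilon}{\sqrt2}Z,$$
where $X\sim\nu$, $X'\sim\nu'$ and $Z$ are independent. Extend $T_\varepsilon$ bilinearly to signed measures, and write $\langle \nu,f\rangle=\int f\,d\nu$. The trait distribution solves
$$\partial_tq=T_\varepsilon(q,q)-(1+m-\bar m)q,\qquad \bar m=\langle q,m\rangle. \tag{1}$$
For $d=1$ this is the dimensionless equation of Hillairet and Mirrahimi [HM]. A *steady state* is a probability measure with $\bar m<\infty$ for which the right side of (1) vanishes.

Adding a constant to $m$ does not change (1). Throughout, we assume that for some integer $p\ge3$,
$$m\in C^2(\mathbb R^d),\qquad \inf m=0,\qquad m(x)\le C(1+|x|)^p .$$
We call $m$ *confining* if $m(x)\ge c|x|^s-C$ for some $c,s>0$. A critical point $x_*$ is *admissible* if $m(x_*)<1$. We write $\mathcal P_\infty$ for the probability measures with all moments finite.

### Previous results

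Steady states were constructed by a Schauder argument in [BCGL]. For small $\varepsilon$, Calvez, Garnier and Patout [CGP] constructed positive, nearly Gaussian steady states at nondegenerate admissible minima, in any dimension, and remarked that maxima can also be treated. Their solutions are unique in a ball of a weighted $C^3$ space for the logarithmic corrector. They state uniqueness for convex $m$ as an open question. The Cauchy problem with concentrated initial data is studied in [P, GHM], and the case $\varepsilon=0$ in [FT].

The strongest uniqueness and stability results that I know for (1) are those of [HM], for $d=1$ and small $\varepsilon$.

* Under their single-well hypotheses (H3)–(H4), the steady state is unique among those satisfying two a priori conditions: $\bar m<1-\delta$ (H5), and $\int e^{\delta'x^2/\varepsilon^2}dq\le A_1$ (H6). Uniqueness in $L^1((1+|m|)dx)$ is left open.
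* At each nondegenerate admissible extremum there is a possibly signed stationary solution. It is unique in a neighbourhood of the Gaussian in $L^2(G_{\varepsilon,x_*}^{-1})$ that shrinks with $\varepsilon$. At a minimum it attracts that neighbourhood. At a maximum its positivity is proved only for even $m$, and its instability is conjectured.

Raoul [R] proves local exponential convergence for a related model with weak, compactly supported selection on fecundity. Non-perturbative convergence results are known for the discrete-time model with quadratic or strongly convex selection [CLP, CPS, KMP]. There the survival factor $e^{-m}$ is log-concave. Its analogue here, $(1+m-\bar m)^{-1}$, is not.

### New results

For $v>0$, consider the following condition.

**$(C_v)$** The set $\{m\le v\}$ is compact and convex, $e^{Bm}$ is convex on it for some $B>0$, and $m$ has a nondegenerate global minimum $x_*$.

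Under $(C_v)$, the point $x_*$ is the only critical point in $\{m\le v\}$. No shape condition is imposed above the level $v$. There are two basic examples.

* A convex $m$ with a nondegenerate minimum satisfies $(C_v)$ for every $v$, and is confining.
* Let $d=1$ and $\liminf_{|x|\to\infty}m>1$. Suppose that the only critical point in $\{m\le1\}$ is a nondegenerate minimum. For $v$ slightly above $1$, the set $\{m\le v\}$ is compact and contains no other critical point, so it is an interval. On it $m''+Bm'^2>0$ for large $B$. Thus $(C_v)$ holds for some $v>1$.

Let $\lambda_1$ be the least eigenvalue of $\nabla^2m(x_*)$, and put
$$\|h\|_{k,\varepsilon}=\int\big(1+\varepsilon^{-k}|x-x_*|^k\big)\,d|h| .$$

**Theorem 1 (global convergence).** *Assume $(C_v)$. Fix $k\ge1$, $0<\gamma<\lambda_1$ and $0<u<v$. There is $\varepsilon_0>0$ such that for every $\varepsilon<\varepsilon_0$ there is a steady state $q^*_\varepsilon$ with the following properties.*

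*(a) If $v>1$, every solution with $q_0\in\mathcal P_\infty$ satisfies*
$$\|q(t)-q_\varepsilon^*\|_{k,\varepsilon}=O\big(e^{-\gamma\varepsilon^2t}\big)\qquad(t\to\infty). \tag{2}$$

*(b) For any $v$, (2) holds for every solution with $q_0\in\mathcal P_\infty$ and $\liminf_{t\to\infty}t^{-1}\int_0^t\bar m\le u$.*

*(c) If $m$ is confining, (a) and (b) hold for every initial probability measure. In particular, $q^*_\varepsilon$ is then the only steady state with $\bar m\le u$, and for $v>1$ it is the only steady state.*

The constant in (2) depends on $q_0$ and $\varepsilon$. The threshold $\varepsilon_0$ does not depend on $q_0$. No claim is made for large $\varepsilon$.

**Theorem 2 (admissible critical points).** *Let $x_*$ be any admissible critical point with $\nabla^2m(x_*)$ invertible. Fix a sufficiently large integer $k$. There is $r>0$, independent of $\varepsilon$, such that the following hold for small $\varepsilon$ (depending also on $\gamma$ in (b)).*

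*(a) Exactly one steady state $q^*_\varepsilon\in\mathcal P_\infty$ satisfies $q^*_\varepsilon(|x-x_*|>r)\le r$. It has a positive continuous density, and $\|q^*_\varepsilon-G_{\varepsilon,x_*}\|_{k,\varepsilon}\to0$ as $\varepsilon\to0$.*

*(b) Let $\lambda_1>0$. For $0<\gamma<\lambda_1$, (2) holds whenever $q_0\in\mathcal P_\infty$ and $\int|x-x_*|^{2k}dq_0\le r$. For $\gamma>\lambda_1$, it fails for some such $q_0$.*

*(c) Let $\lambda_1<0$. Then $q^*_\varepsilon$ is unstable. There are $c>0$ and a bounded function $\chi$ such that, for all small $\tau>0$, the mean of the solution starting at $(1+\tau\chi)q^*_\varepsilon$ reaches distance $c\varepsilon$ from the mean of $q^*_\varepsilon$.*

**Corollary 3.** *Let $d=1$ and let $\varepsilon$ be small.*

*(a) Suppose that $m$ is confining, $1$ is not a critical value, and all admissible critical points are nondegenerate. Then the steady state is unique if and only if there is only one admissible critical point. In that case it attracts every solution.*

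*(b) Under (H3)–(H4), the uniqueness result of [HM] holds without (H6). If $1$ is not a critical value of $m$, it also holds without (H5), and the steady state attracts every solution.*

*(c) The stationary solutions of [HM, Theorem 1.2] are always positive. Those at maxima are unstable.*

Thus Theorem 1 answers the question of [CGP] for small variance and a nondegenerate minimum. It answers the uniqueness question of [HM] whenever $1$ is not a critical value.

The main new ingredient is the Lyapunov argument of Section 3, which forces arbitrary solutions to concentrate at the minimum. The local analysis adapts known tools: the moment inequalities of [GHM, FT], the Hermite structure used in [HM], Zolotarev's metric, and a Doeblin–Fortet inequality.

## 2. Preliminaries

Let $\|h\|$ be the total variation norm and $\|h\|_j=\int(1+|x|^j)\,d|h|$. Write $T=T_1$. Constants $C,c>0$ are independent of $\varepsilon\le1$, of time, and of the solution. A prime on a norm or seminorm denotes the upper right derivative.

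Put $\mathcal B(n)=T_\varepsilon(n,n)/\|n\|$, with $\mathcal B(0)=0$. This map is $3$-Lipschitz on nonnegative measures. As in [FT], Picard iteration gives a unique global solution of
$$n(t)=e^{-tm}q_0+\int_0^te^{-(t-s)m}\mathcal B(n(s))\,ds .$$
The solution of (1) is, by definition, $q=n/\|n\|$. A steady state $q$ corresponds to $n(t)=e^{(1-\bar m)t}q$.

**Lemma 4.** *(i) If $q_0\in\mathcal P_\infty$, then $q$ is $C^1$ in every norm $\|\cdot\|_j$ and satisfies (1).*

*(ii) If $m$ is confining, then $q(t)\in\mathcal P_\infty$ for every $q_0$ and every $t>0$.*

*(iii) Every solution satisfies $\limsup_{t\to\infty}t^{-1}\int_0^t\bar m\le1$.*

*Proof.* Since $\|\mathcal B(n)\|_j\le C_j\|n\|_j$, the iteration gives $\|n(t)\|_j\le e^{C_jt}\|q_0\|_j$. By Tonelli's theorem,
$$n(t)+\int_0^tm\,n(s)\,ds=q_0+\int_0^t\mathcal B(n(s))\,ds. \tag{3}$$
For (i), continuity in total variation and the bounds on higher moments give continuity in each $\|\cdot\|_j$. Then (3) gives differentiability and (1).

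For (ii), suppose that $n(t_0)$ has a finite moment of order $j\ge0$. By (3), started at $t_0$, the moment of order $j+s$ is finite for almost every $t>t_0$, hence for every $t>t_0$. Iterate this.

For (iii), (3) gives $\|n(t)\|=\exp\int_0^t(1-\bar m)$. For each $\eta>0$, the measure $n(1)$ charges the open set $\{m<\eta\}$. Since $n(t)\ge e^{-(t-1)m}n(1)$, we get $\liminf t^{-1}\log\|n(t)\|\ge-\eta$. ∎

Let $z=\langle q,x\rangle$ and $V=\langle q,|x-z|^2\rangle$. For solutions in $\mathcal P_\infty$,
$$z'=-\langle q,(x-z)m\rangle,\qquad V'=\tfrac12(d\varepsilon^2-V)-\langle q,|x-z|^2(m-\bar m)\rangle. \tag{4}$$

**Lemma 5.** *For a probability measure $\nu$ and an integer $j\ge2$,*
$$\langle T_\varepsilon(\nu,\nu),|x|^j\rangle\le2^{2-j}\langle\nu,|x|^j\rangle+C_j\big(\langle\nu,|x|\rangle^j+\varepsilon^j\big).$$

*Proof.* Put $b_i=\langle\nu,|x|^i\rangle$, $s=\max(b_1,\varepsilon)$ and $R=\max(b_j^{1/j},\varepsilon)$. Expand $\mathbb E(|X|/2+|X'|/2+\varepsilon|Z|)^j$. The terms in $|X|^j$ and $|X'|^j$ contribute $2^{1-j}b_j$. For $1\le i<j$, Hölder's inequality gives $b_i\le (s/R)^{1/(j-1)}R^i$. So the other terms sum to at most $C_j(s/R)^{1/(j-1)}R^j$. By Young's inequality this is at most $2^{1-j}R^j+C_j's^j$. ∎

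For a signed measure $h$, define $a(h)=\langle h,y\rangle$ and the Zolotarev-type seminorm
$$\zeta(h)=\sup\big\{\langle h,\psi\rangle:\ \psi\in C^2,\ \|\nabla^2\psi\|_\infty\le1,\ \langle G,\psi\rangle=0,\ \langle G,\nabla\psi\rangle=0\big\}.$$
Then $\zeta(h)\le C\|h\|_2$. If $h$ has mass zero, subtracting an affine function from $\psi$ gives
$$|\langle h,\psi\rangle|\le\|\nabla^2\psi\|_\infty\,\zeta(h)+|\langle G,\nabla\psi\rangle|\,|a(h)|. \tag{5}$$

**Lemma 6.** *Every solution in $\mathcal P_\infty$ satisfies, for $s,t\ge0$,*
$$\|q(t+s)-G_{\varepsilon,z(t)}\|\le Ce^{-s/2}\Big(1+\frac{V(t)}{\varepsilon^2}\Big)+e^s\int_t^{t+s}\langle q,|m-\bar m|\rangle .$$

*Proof.* Take $t=0$ and use the variable $y=(x-z(0))/\varepsilon$. Let $N$ be the rescaled solution. Let $F$ solve $F'=T(F,F)-F$ with $F(0)=N(0)$. Then
$$\|N-F\|'\le\|N-F\|+\langle q,|m-\bar m|\rangle,$$
which gives the integral term.

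Since $T(G,G)=G$, the difference $h=F-G$ solves $h'=T(F+G,h)-h$. It has mass zero and $a(h)=0$. For a probability measure $\nu$ and $Y\sim\nu$, we have
$$\langle T(\nu,h),\psi\rangle=\langle h,\psi_\nu\rangle,\qquad \psi_\nu(y)=\mathbb E\psi\Big(\frac{y+Y}2+\frac Z{\sqrt2}\Big).$$
The norm $\|\nabla^2\psi_\nu\|_\infty$ is at most $\frac14\|\nabla^2\psi\|_\infty$, and also at most $C\|\psi\|_\infty$. By (5), $\zeta(h)'\le-\frac12\zeta(h)$ and $\|h\|'\le-\|h\|+C\zeta(h)$. Finally, $\zeta(h(0))\le C(1+V(0)/\varepsilon^2)$. ∎

## 3. Global concentration

In this section we assume $(C_v)$ with $x_*=0$. Fix $u<v_0<v_1<v$, and let $K=\{m\le v_1\}$, a compact convex set. Let $g(s)=(e^{Bs}-1)/B$ on $[0,v_1]$, continued by its tangent line for $s>v_1$. Then $g$ is convex and $g'\ge1$.

**Lemma 7.** *There is a convex $\phi\in C^2(\mathbb R^d)$ with $\phi=g(m)$ on $K$ such that, everywhere,*
$$\phi\ge g(m),\qquad \phi\ge c|x|^p,\qquad |\nabla^j\phi|\le C(1+|x|)^{p-j}\quad(j=0,1,2).$$

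*Proof.* Let $h_K$ be the support function of $K$, and set
$$\theta(x)=\int_{S^{d-1}}(x\cdot e-h_K(e))_+^p\,de .$$
This function is $C^2$, convex, and zero on $K$. For $x\notin K$ the integrand is positive on a nonempty open set of directions, so $\nabla^2\theta(x)$ is positive definite. On $\{m\ge v\}$ we have $\theta\ge c(1+|x|)^p$.

Take $0\le\chi\in C_c^\infty$ with $\chi=1$ on $\{m\le v\}$, and put
$$\phi=\chi\,(e^{Bm}-1)/B+\Lambda\theta .$$
On $\{m<v\}$ we have $\nabla^2\phi\ge0$ and $\phi\ge g(m)$. On $\{m\ge v\}$ both inequalities hold when $\Lambda$ is large. The remaining bounds follow from the formula, from $m\ge c|x|^2$ near $0$, and from $m>0$ elsewhere. ∎

Put $\Phi=\langle q,\phi\rangle$ and $\ell=g(v_1)$. Let $X,X'$ be independent with law $q$, and let $W=(X+X')/2$. Then $\Phi'=I-J-D$, where
$$I=\mathbb E\big[\phi(W+\varepsilon Z/\sqrt2)-\phi(W)\big],\qquad J=\mathbb E\Big[\frac{\phi(X)+\phi(X')}2-\phi(W)\Big]\ge0,$$
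$$D=\big\langle q,(m-\bar m)(\phi-g(\bar m))\big\rangle .$$

Suppose that $\Phi\le\ell$. By Jensen's inequality, $\bar m\le v_1$ and $z\in K$. Also $\langle q,|x|^p\rangle\le C$. Considering $x\in K$ and $x\notin K$ separately, we find
$$(m-\bar m)(\phi-g(\bar m))\ge(m-\bar m)^2\quad\text{pointwise}. \tag{6}$$
Taylor's formula gives
$$I=\frac{\varepsilon^2}2\,\mathbb E\int_0^1(1-s)\,Z\cdot\nabla^2\phi\big(W+s\varepsilon Z/\sqrt2\big)Z\,ds. \tag{7}$$
In the equation (4) for $V'$, the selection term has a favourable sign outside $K$. It is therefore at most $\operatorname{diam}(K)\,(V\operatorname{Var}_qm)^{1/2}$. Hence, whenever $\Phi\le\ell$,
$$D\ge\operatorname{Var}_qm,\qquad I\le C\varepsilon^2,\qquad V'\le\tfrac d2\varepsilon^2-\tfrac14V+CD. \tag{8}$$

The positive term $I$ has the same order as the gain from selection. Part (ii) of the next lemma uses the fact that, near a Gaussian, $J$ cancels $I$ to leading order.

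**Lemma 8.** *Consider $q\in\mathcal P_\infty$ with $\Phi\le\ell$.*

*(i) For every $\beta>0$ there is $\rho>0$ such that $|z|\le\rho$ and $V+D\le\rho$ imply $\Phi\le\beta$.*

*(ii) For every $\rho>0$ there is $\eta>0$ with the following property. If $\varepsilon\le\eta$, $w\in K$, $|w|\ge\rho$ and $\|q-G_{\varepsilon,w}\|\le\eta$, then $I-J-\frac12D\le-2\eta\varepsilon^2$.*

*Proof.* (i) Take a sequence with $z,V,D\to0$. Then $m(X)\to0$ in probability and $m(X)-\bar m\to0$ in $L^2$, so $\bar m\to0$. Fix $0<b<v_1$. Splitting at $m=\bar m+b$ and using (6) gives, eventually, $\Phi\le g(\bar m+b)+D/b$. Thus $\limsup\Phi\le g(b)$, and $b$ is arbitrary.

(ii) Otherwise there is a sequence of counterexamples with $\eta\to0$ and $w\to w_\infty\in K\setminus\{0\}$. The laws of $(X-w)/\varepsilon$ converge to $G$. By Skorokhod's theorem, we may assume that $(X-w)/\varepsilon$ and $(X'-w)/\varepsilon$ converge almost surely to independent standard Gaussians $Y,Y'$.

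The integrand in (7) is bounded in $L^{p/(p-2)}$, so $I/\varepsilon^2\to\frac14\Delta\phi(w_\infty)$. Fatou's lemma gives
$$\liminf \frac J{\varepsilon^2}\ge\tfrac18\mathbb E\big[(Y-Y')\cdot\nabla^2\phi(w_\infty)(Y-Y')\big]=\tfrac14\Delta\phi(w_\infty),$$
$$\liminf \frac D{\varepsilon^2}\ge\liminf\frac{\mathbb E(m(X)-m(X'))^2}{2\varepsilon^2}\ge|\nabla m(w_\infty)|^2>0 .$$
So $\limsup(I-J-\frac12D)/\varepsilon^2<0$, a contradiction. ∎

**Proposition 9.** *For every $\beta>0$ there is $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, every solution in $\mathcal P_\infty$ with $\liminf t^{-1}\int_0^t\bar m\le u$ satisfies $\limsup_{t\to\infty}\Phi(t)\le4\beta$.*

*Proof.* We may assume that $\beta\le g(v_0)$ and $g(v_0)+3\beta\le\ell$. Constants in this proof may depend on $\beta$.

*Step 1: entry into a sublevel set.* Let $\psi=(\phi-g(v_0))_+$ and $\Psi=\langle q,\psi\rangle$. The function $\psi$ is convex and vanishes on $\{m\le v_0\}$, so $m\psi\ge v_0\psi$. Convexity and the growth bounds of Lemma 7 give
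$$\langle T_\varepsilon(q,q),\psi\rangle\le\Psi+C\varepsilon(1+\Psi).$$
Therefore
$$\Psi'\le(\bar m-v_0)\Psi+C\varepsilon(1+\Psi).$$
If $\Psi>\beta$ at all times, then $(\log\Psi)'\le\bar m-v_0+C\varepsilon$. For $C\varepsilon<v_0-u$ this forces $\liminf\Psi=0$, a contradiction. So $\Phi(t_0)\le g(v_0)+\beta$ at some time $t_0$.

*Step 2: the functional.* Take $\rho$, and then $\eta$, from Lemma 8. Let $\mathcal E=\Phi+\sigma V$. By (8), we can fix $\sigma>0$ so small that $\Phi\le\ell$ implies $\sigma V\le\beta$ and
$$\mathcal E'\le I-J-\tfrac12D-\tfrac\sigma4V+\eta\varepsilon^2\le C\varepsilon^2-c(V+D). \tag{9}$$
In the situation of Lemma 8(ii), this gives $\mathcal E'\le-\eta\varepsilon^2$. Moreover, $\mathcal E(t_0)\le g(v_0)+2\beta$.

*Step 3: descent.* We claim that for a large fixed $L$ and all small $\varepsilon$,
$$\mathcal E(t)\le g(v_0)+2\beta\quad\Longrightarrow\quad\mathcal E(t+L)\le\max\{\mathcal E(t)-\varepsilon^2,\ 3\beta\}. \tag{10}$$
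The constants below do not depend on $L$. Take $\varepsilon$ so small that $CL\varepsilon^2<\beta$. By (9) and continuity, $\Phi\le\ell$ on $[t,t+L]$, and $\mathcal E$ increases by less than $\beta$ on any subinterval.

Suppose that $\mathcal E(t+L)>\mathcal E(t)-\varepsilon^2$. Integrating (9) gives
$$\int_t^{t+L}(V+D)\le CL\varepsilon^2 .$$
Choose $t_1\in[t,t+1]$ with $(V+D)(t_1)\le CL\varepsilon^2$. For small $\varepsilon$ this is at most $\rho$.

If $|z(t_1)|\le\rho$, Lemma 8(i) gives $\mathcal E(t_1)\le2\beta$. Then $\mathcal E(t+L)\le3\beta$, as required.

If $|z(t_1)|>\rho$, apply Lemma 6 from time $t_1$, using $\langle q,|m-\bar m|\rangle\le\sqrt D$. For $s\in[t+\sqrt L,t+L]$ we obtain
$$\|q(s)-G_{\varepsilon,z(t_1)}\|\le CLe^{-\sqrt L/2}+CLe^L\varepsilon .$$
This is at most $\eta$ if we take first $L$ large and then $\varepsilon$ small. Lemma 8(ii) then applies on that interval, so for large $L$,
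$$\mathcal E(t+L)-\mathcal E(t)\le\big(C\sqrt L-\eta(L-\sqrt L)\big)\varepsilon^2\le-\varepsilon^2 .$$
This contradicts our supposition, and (10) follows.

Iterating (10) gives $\mathcal E(t_0+jL)\le3\beta$ for all large $j$. Hence $\Phi\le\mathcal E\le4\beta$ at all large times. ∎

## 4. From concentration to the Gaussian profile

In Sections 4–6, $x_*=0$ is any admissible critical point with $A=\nabla^2m(0)$ invertible. Let $\lambda_*$ be the least modulus of an eigenvalue of $A$. Define $\delta$ and fix an integer $k$ by
$$5\delta=1-m(0),\qquad k\ge p+3,\qquad 2^{2-k}\le\delta .$$
Let $N$ be the law of $X/\varepsilon$, where $X\sim q$. With $\mu(y)=m(\varepsilon y)-m(0)$, equation (1) becomes
$$N'=T(N,N)-\big(1+\mu-\langle N,\mu\rangle\big)N,\qquad\text{where } 1+\mu\ge5\delta. \tag{11}$$
Uniformly for $|z|\le1$ and $y\in\mathbb R^d$,
$$m(z+\varepsilon y)=m(z)+\varepsilon\nabla m(z)\cdot y+\tfrac{\varepsilon^2}2\,y\cdot\nabla^2m(z)y+o(\varepsilon^2)(1+|y|^p). \tag{12}$$
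Indeed, for every $\theta>0$ the remainder is at most $\theta|\varepsilon y|^2+C_\theta|\varepsilon y|^p$.

Put $M=\langle q,|x-z|^{2k}\rangle$ and
$$\mathcal U=\{q\in\mathcal P_\infty:\ |z|\le r_0,\ M\le r_0^{2k}\}.$$
Call a solution *trapped* if it lies in $\mathcal U$ at all large times.

**Proposition 10.** *One can fix $r_0,r_1>0$ so that the following hold.*

*(i) For every $\omega>0$ and all small $\varepsilon$, every trapped solution satisfies $\|N(t)-G\|_k\le\omega$ at all large times.*

*(ii) For small $\varepsilon$, a solution in $\mathcal P_\infty$ is trapped if $q(|x|>r_1)\le r_1$ and $\bar m\le m(0)+\delta$ at all large times.*

*(iii) If $A>0$ and $\varepsilon$ is small, a solution in $\mathcal P_\infty$ is trapped if $\langle q_0,|x|^{2k}\rangle\le r_1$.*

*Proof.* We first derive estimates in $\mathcal U$. For $|z|\le1$,
$$|m(x)-m(z)|\le C(|x-z|+|x-z|^p).$$
For small $r_0$ this gives $\bar m\le m(0)+\delta$ on $\mathcal U$, so $1+m-\bar m\ge4\delta$. Use (4), the bound $|\bar m-m(z)|\le Cr_0$, and the inequality $s^j\le\theta s^2+C_\theta s^{2k}$ for $2<j\le2k$. We get
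$$|z'|\le C\min(V+M,\ M^{1/k}),\qquad V'\le-\tfrac14V+C(M+\varepsilon^2).$$
By Lemma 5,
$$M'\le-3\delta M+C(V^k+\varepsilon^{2k})+2k|z'|M^{1-1/(2k)}\le-\delta M+C(V^k+\varepsilon^{2k}).$$
The constants are independent of small $r_0$.

Let $Q=V+\Lambda M$. Choose $\Lambda\ge1$ large, and then $r_0$ small. Since $V\le r_0^2$, we obtain
$$Q'\le-cQ+C\varepsilon^2. \tag{13}$$
Insert the resulting bound on $V$ into the inequality for $M$. After a time $C\log(1/\varepsilon)$ spent in $\mathcal U$, we have
$$M\le C\varepsilon^{2k},\qquad|z'|\le C\varepsilon^2,\qquad\langle q,|m-\bar m|\rangle\le C\varepsilon .$$

Let $Y=(X-z)/\varepsilon$. Lemma 6 with $s=\frac12\log(1/\varepsilon)$ now gives $\|\operatorname{law}Y-G\|\le C\varepsilon^{1/4}$. By Cauchy–Schwarz and the bound on $M$,
$$\|\operatorname{law}Y-G\|_k\le C\varepsilon^{1/8}. \tag{14}$$
This holds whenever the solution has spent the preceding time $t_\varepsilon=C\log(1/\varepsilon)$ in $\mathcal U$.

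At such times, insert (12) into $z'=-\varepsilon\,\mathbb E[Ym(z+\varepsilon Y)]$. By (14), the covariance of $Y$ tends to the identity and its third moments tend to zero. Thus $z'=-\varepsilon^2(\mathrm{Id}+o(1))\nabla m(z)+o(\varepsilon^3)$. For small $r_0$ and $\varepsilon$ this reads
$$z'=-\varepsilon^2(Az+f),\qquad|f|\le\frac{\lambda_*}{2\sqrt d}|z|+o(\varepsilon), \tag{15}$$
uniformly in the solution.

(i) Diagonalize $A$. Integrate (15) forward in the positive eigendirections. In the negative ones, integrate backward from infinity, which is possible because $z$ is bounded. This gives $\limsup|z|\le\sqrt d\,\lambda_*^{-1}\limsup|f|$. Hence $\limsup_{t\to\infty}|z|=o(\varepsilon)$. Since $N$ is the law of $Y+z/\varepsilon$, (14) proves (i).

(ii) Let $P=\langle q,|x|^{2k}\rangle$. At large times, $\langle q,|x|\rangle\le r_1+r_1^{1-1/(2k)}P^{1/(2k)}$. Lemma 5 gives
$$P'\le-3\delta P+C\big(r_1^{2k}+r_1^{2k-1}P+\varepsilon^{2k}\big).$$
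For small $r_1$ and $\varepsilon$, eventually $P\le(r_0/2)^{2k}$. This implies $q\in\mathcal U$.

(iii) Both $|z(0)|$ and $Q(0)$ tend to zero with $r_1$. Up to the first exit from $\mathcal U$, (13) gives $Q\le e^{-ct}Q(0)+C\varepsilon^2$. So $M\le(r_0/2)^{2k}$ for small $r_1$ and $\varepsilon$. For $t\le t_\varepsilon$ it also gives
$$|z(t)|\le|z(0)|+CQ(0)+C\varepsilon^2t_\varepsilon\le r_0/2 .$$
For $t\ge t_\varepsilon$, (15) shows that $|z|$ decreases whenever $|z|=r_0/2$. So there is no exit. ∎

## 5. Existence of a positive steady state

**Proposition 11.** *For small $\varepsilon$, equation (11) has a steady state $N^*\in\mathcal P_\infty$ with a positive continuous density and with $\langle N^*,|y|^2\rangle\le C$.*

*Proof.* Let $\mathcal K$ be the set of probability measures $\nu$ with
$$\langle\nu,y\rangle=0,\qquad\langle\nu,|y|^2\rangle\le2d,\qquad\langle\nu,|y|^j\rangle\le R_j\ \text{ for all integers } j\ge k .$$
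This set is nonempty, convex and weakly compact. We define a self-map of $\mathcal K\times\{|w|\le R\}$. The $R_j$ are chosen first, then $R$, and then $\varepsilon$.

Given $(\nu,w)$, let $F=T(\nu,\nu)$. It is centred, its covariance satisfies $\Sigma\ge\frac12\mathrm{Id}$, and its second moment is at most $3d/2$. By Lemma 5, its moment of order $j\ge k$ is at most $\delta R_j+C_j$.

Let $\mu_w(y)=\mu(w+y)$. For $|\lambda-1|\le\delta$ we have $\lambda+\mu_w\ge4\delta$ and
$$\langle F,(\lambda+\mu_w)^{-1}\rangle=\lambda^{-1}+O(\varepsilon^2).$$
The left side is strictly decreasing in $\lambda$. So a unique $\lambda=1+O(\varepsilon^2)$ makes
$$\widetilde F=F/(\lambda+\mu_w)$$
a probability measure. It satisfies $\widetilde F\le F/(4\delta)$ and $\|\widetilde F-F\|_3=O(\varepsilon^2)$.

The mean $s$ of $\widetilde F$ obeys $\lambda s=-\langle\widetilde F,\mu_w\,y\rangle$. By (12),
$$s=-\varepsilon^2\Big(\Sigma Aw+\tfrac12\langle F,(y\cdot Ay)\,y\rangle+o(1)\Big). \tag{16}$$
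Let $\hat\nu$ be the centred translate of $\widetilde F$, and put $\hat w=w+\varepsilon^{-2}(\Sigma A)^{-1}s$.

The second moment of $\hat\nu$ is at most $3d/2+o(1)$. For $|s|\le1$ we have $|y-s|^j\le2|y|^j+C_j$. So the $j$-th moment of $\hat\nu$ is at most $R_j/2+C_j'$, where $C'_j$ depends only on $j,d,\delta$. Choose $R_j=2C_j'$. By (16), $|\hat w|\le C+o(1)$ with $C$ independent of $R$. Choose $R=C+1$.

For small $\varepsilon$, the map $(\nu,w)\mapsto(\hat\nu,\hat w)$ therefore preserves $\mathcal K\times\{|w|\le R\}$. It is continuous: moments are weakly continuous on $\mathcal K$, and $\lambda$ is continuous by strict monotonicity. The Schauder–Tychonoff theorem gives a fixed point.

At the fixed point $s=0$. So the translate $N^*$ of $\nu$ by $w$ satisfies $(\lambda+\mu)N^*=T(N^*,N^*)$. Integration gives $\lambda=1-\langle N^*,\mu\rangle$, so $N^*$ is a steady state. Its density $T(N^*,N^*)/(\lambda+\mu)$ is positive and continuous. ∎

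## 6. The difference of two nearly Gaussian solutions

Let $\mathcal Lh=2T(G,h)$. Its adjoint is twice a Mehler operator:
$$\mathcal L^*\psi(y)=2\,\mathbb E\psi\big(y/2+\sqrt3Z/2\big).$$
The components of
$$\pi(y)=\tfrac12(y\cdot Ay)\,y-Ay-\tfrac12(\operatorname{tr}A)\,y$$
are linear combinations of Hermite polynomials of degree three. Hence $\mathcal L^*\pi=\pi/4$. Define $S(h)=\zeta(h)+|\langle h,\pi\rangle|$, so that $S(h)\le C\|h\|_3$.

We claim that, for $h$ of mass zero,
$$S(\mathcal Lh)\le\tfrac12S(h),\qquad\|\mathcal Lh\|_k\le\delta\|h\|_k+C\big(S(h)+|a(h)|\big). \tag{17}$$
The first inequality holds because $\mathcal L^*\pi=\pi/4$, and because $\mathcal L^*$ halves the Hessian bound and preserves the two linear constraints in the definition of $\zeta$.

For the second, let $|\psi|\le1+|y|^k$. Outside a fixed ball, $|\mathcal L^*\psi|\le2^{2-k}(1+|y|^k)$. Let $0\le\chi\le1$ be a smooth, compactly supported cutoff equal to $1$ on that ball. Then $(1-\chi)\mathcal L^*\psi$ contributes at most $\delta\|h\|_k$. By Gaussian smoothing, $\chi\mathcal L^*\psi$ is bounded in $C^2$ uniformly in $\psi$, and (5) applies to it. This proves (17).

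**Proposition 12.** *Let $0<\sigma<1$. The following holds for all sufficiently small $\omega>0$ and all $\varepsilon\le\varepsilon_0(\sigma,\omega)$. Let $N_1,N_2$ be possibly signed solutions of (11), of mass one and $C^1$ in every $\|\cdot\|_j$. Suppose that $\|N_i-G\|_k\le\omega$ on a time interval. Put*
$$h=N_1-N_2,\qquad a=a(h),\qquad H=\|h\|_k,\qquad U=S(h)+\sqrt\omega\,H .$$
*Then, on that interval,*
$$|a'+\varepsilon^2Aa|\le\varepsilon^2U,\qquad(U-\sigma|a|)'\le-\delta\,(U-\sigma|a|). \tag{18}$$

*Proof.* Take $\varepsilon$ so small that $\varepsilon^2\le\omega$ and the factor $o(\varepsilon^2)$ in (12) is at most $\omega\varepsilon^2$. Subtracting the two equations gives $h'=\mathcal Lh-(1+\mu)h+E$, where
$$E=T(N_1+N_2-2G,h)+\langle N_1,\mu\rangle h+\langle h,\mu\rangle N_2 .$$
We have $\|E\|_k\le C\omega H$. Since $k\ge p+3$, also $\|\mu h\|_3\le C\omega H$.

Write $S=S(h)$. Apply Duhamel's formula, with the factor $e^{-t}$ for $S$ and with $e^{-t(1+\mu)}\le e^{-5\delta t}$ for $H$. By (17), for small $\omega$,
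$$S'\le-\tfrac12S+C\omega H,\qquad H'\le-3\delta H+C(S+|a|).$$
Since $2\delta<\frac12$, it follows for small $\omega$ that
$$U'\le-2\delta U+C\sqrt\omega\,|a|. \tag{19}$$

Reproduction preserves the mean, so
$$a'=-\langle h,\mu y\rangle+\langle N_1,\mu\rangle a+\langle h,\mu\rangle\langle N_2,y\rangle .$$
By (12) and the definition of $\pi$,
$$\langle h,\mu y\rangle=\varepsilon^2\big(\langle h,\pi\rangle+Aa+\tfrac12(\operatorname{tr}A)a+O(\omega H)\big),\qquad\langle N_1,\mu\rangle=\varepsilon^2\big(\tfrac12\operatorname{tr}A+O(\omega)\big).$$
The last term of $a'$ is $O(\varepsilon^2\omega H)$. The trace terms cancel, so
$$|a'+\varepsilon^2Aa|\le\varepsilon^2(S+C\omega H)\le\varepsilon^2U .$$
Combining this with (19), for small $\omega$ and $\varepsilon$,
$$(U-\sigma|a|)'\le-2\delta U+C\sqrt\omega\,|a|+\sigma\varepsilon^2\big(\|A\||a|+U\big)\le-\delta U+\delta\sigma|a| .\qquad∎$$

## 7. Proofs of the main results

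**Proof of Theorem 2(a).** Let $q\in\mathcal P_\infty$ be a steady state with $q(|x|>r)\le r$. Integrating the stationary equation over $\{|x|\le2r\}$ gives
$$(1-r)^2\,\mathbb P(\varepsilon|Z|\le r)\le1+\max_{|x|\le2r}m-\bar m .$$
For small $r\le r_1$ and small $\varepsilon$, this implies $\bar m\le m(0)+\delta$. By Proposition 10(ii) and (i), all such states satisfy $\|N-G\|_k\to0$, uniformly as $\varepsilon\to0$. Proposition 11 provides one such state.

Apply Proposition 12, with $\sigma<\lambda_*$, to two such states. All quantities are constant in time, so (18) gives $|Aa|\le U\le\sigma|a|$. Hence $a=0$, $U=0$ and $h=0$. ∎

**Proof of convergence in Theorem 2(b).** Let $0<\gamma<\lambda_1$. Apply Proposition 12 with $\sigma\le\lambda_1-\gamma$ and $N_2=N^*$, on an interval starting at $t_0$. By (18),
$$U(t)\le\sigma|a(t)|+e^{-\delta(t-t_0)}U(t_0),\qquad|a|'\le-\gamma\varepsilon^2|a|+\varepsilon^2e^{-\delta(t-t_0)}U(t_0).$$
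For $\gamma\varepsilon^2\le\delta/2$, integration yields
$$H(t)\le C_\omega\,e^{-\gamma\varepsilon^2(t-t_0)}H(t_0). \tag{20}$$
By Proposition 10(i), every trapped solution therefore satisfies (2). By Proposition 10(iii), the solutions in Theorem 2(b) are trapped.

When $\|N^*-G\|_k\le\omega/2$, (20) and a continuity argument also show that $N^*$ is Lyapunov stable in $\|\cdot\|_k$. ∎

**Proof of sharpness in Theorem 2(b), and of Theorem 2(c).** Let $\gamma'>\lambda_1$ lie outside the spectrum of $A$, and take $\sigma\le\operatorname{dist}(\gamma',\operatorname{spec}A)$. Let $e$ be a unit eigenvector for $\lambda_1$.

The measure $h_0=(e\cdot y)G$ has mass zero and $a(h_0)=e$. Gaussian integration by parts and Hermite orthogonality give $S(h_0)=0$. For small $\omega$, it therefore satisfies
$$U<\sigma|a|,\qquad a\cdot(A-\gamma')a<0. \tag{21}$$
Let $\chi$ be $(e\cdot y)\mathbf 1_{|y|\le R}$ minus its $N^*$-mean. For large $R$ and small $\varepsilon$, the measure $\chi N^*$ is close to $h_0$ in $\|\cdot\|_k$, so it also satisfies (21). We may also assume $\|N^*-G\|_k\le\omega/2$.

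Take $N_2=N^*$ and $N_1(0)=(1+\tau\chi)N^*$, which is a probability measure for small $\tau$. As long as $H\le\omega/2$, (18) preserves the inequality $U\le\sigma|a|$. Then $b=e^{\gamma'\varepsilon^2t}a$ solves
$$b'=-\varepsilon^2\big((A-\gamma')b+f\big),\qquad|f|\le\sigma|b|\le|(A-\gamma')b| .$$
So $b\cdot(A-\gamma')b$ is nonincreasing. It is initially negative, and therefore
$$H(t)\ge|a(t)|\ge c\tau e^{-\gamma'\varepsilon^2t}. \tag{22}$$

If $0<\lambda_1<\gamma$, choose $\gamma'<\gamma$. By Lyapunov stability, (22) holds for all times when $\tau$ is small. So (2) fails.

If $\lambda_1<0$, choose $\gamma'<0$. By (22), $H$ reaches $\omega/2$. At that time $|a|\ge U/\sigma\ge\omega^{3/2}/2$. In the original variables, the two means differ by $\varepsilon|a|$. ∎

**Proof of Theorem 1.** We may increase $k$, so let it be as in Section 4. Let $q^*_\varepsilon$ be the steady state of Theorem 2 at the minimum $x_*=0$.

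By Lemma 7, $\bar m\le\Phi$ and $\langle q,|x|^p\rangle\le C\Phi$. Proposition 9, with a small fixed $\beta$, thus shows that every solution in (b) satisfies the hypothesis of Proposition 10(ii). It is trapped, so it satisfies (2). This proves (b).

Part (a) follows from (b) with $u=1$ and Lemma 4(iii). Part (c) follows from Lemma 4(ii), since steady states are constant solutions. ∎

**Proof of Corollary 3.** (a) With one admissible critical point, $(C_v)$ holds for some $v>1$, and Theorem 1 applies. With two or more, Theorem 2(a) gives distinct steady states.

(b) Hypotheses (H3)–(H4) imply that $m\ge cx^2$ and $m''(0)=1$. They also imply that $\{m\le1\}$ is an interval whose interior contains no critical point other than $0$. So $(C_v)$ holds for every $v<1$. Theorem 1(c) then gives uniqueness among the steady states satisfying (H5). If $1$ is not a critical value, part (a) applies.

(c) After rescaling, the solution of [HM, Theorem 1.2] is a possibly signed stationary solution of (11), of mass one, with $\|N-G\|_{L^2(G^{-1})}=O(\varepsilon)$. By Cauchy–Schwarz, all its absolute moments are finite and $\|N-G\|_k=O(\varepsilon)$. Proposition 12 allows signed solutions, so the uniqueness argument in Theorem 2(a) gives $N=N^*$. Positivity and instability follow from Theorem 2. ∎

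**Remark (non-concentrated steady states).** It is conjectured in [HM] that an even double well with $m(0)>1$ has a non-concentrated steady state. This follows from a Schauder argument in the spirit of [BCGL].

Let $d=1$ and let $m$ be even and confining, with $m(0)>1$. The even probability measures with $\bar m\le1$ form a nonempty, convex, weakly compact set $\mathcal C$. For $q\in\mathcal C$, the density $T_\varepsilon(q,q)$ is positive and continuous. Since $m$ vanishes at least quadratically at a minimum, $\int T_\varepsilon(q,q)/m=\infty$. So a unique $\lambda\in(0,1)$ makes $T_\varepsilon(q,q)/(\lambda+m)$ a probability measure, and its mean mortality is $1-\lambda$.

This defines a continuous self-map of $\mathcal C$. Any fixed point is an even steady state. As $\varepsilon\to0$, all weak limits of these states lie in $\mathcal C$, which contains no Dirac mass.
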